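# A proof without induction that bielliptic cycles are nontautological

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Zelm proved that the class of the bielliptic locus in $\overline{\mathcal M}_{g,n+2m}$ is nontautological whenever $g+m\ge 12$. We prove all cases at once, using one elementary lemma on involutions and one integral.

## 1. Introduction

We work over $\mathbb C$. Cycles have rational coefficients, and differential forms on a moduli stack are forms on the associated orbifold.

The tautological rings are the smallest system of $\mathbb Q$-subalgebras of the rings $H^*(\overline{\mathcal M}_{g,n})$ closed under pushforward by gluing and forgetful maps. They lie in even degree. A class on $\mathcal M_{g,n}$ is tautological if it is the restriction of a tautological class.

Let $g\ge2$, $m\ge 0$ and $0\le n\le 2g-2$. Let $\mathcal B_{g,n,2m}\subset\mathcal M_{g,n+2m}$ be the locus of curves with an involution that has a quotient of genus one, fixes the first $n$ markings, and exchanges the other markings in consecutive pairs. Let $\overline{\mathcal B}_{g,n,2m}$ be its closure in $\overline{\mathcal M}_{g,n+2m}$. Our subject is the main theorem of [vZ].

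**Theorem 1 (van Zelm).** *If $g\ge 2$, $g+m\ge12$ and $0\le n\le 2g-2$, then the cohomology class $[\overline{\mathcal B}_{g,n,2m}]$ is nontautological.*

The same integral also gives its companion on the interior.

**Theorem 2 (van Zelm).** *If $g\ge2$ and $g+m=12$, then $[\mathcal B_{g,0,2m}]\in H^{22}(\mathcal M_{g,2m})$ is nontautological.*

### Previous proofs

Graber and Pandharipande [GP] treated $(g,n,2m)=(2,0,20)$. They pulled the class back to $\overline{\mathcal M}_{1,11}\times\overline{\mathcal M}_{1,11}$ and found the diagonal, which has odd Künneth components.

Van Zelm [vZ] extended this to $g+m=12$, $n=0$. He controls the boundary terms with results of Petersen [P] and Getzler [Ge] on the cohomology of the genus one moduli spaces. He then proves Theorem 1 by three inductions, on $n$, $m$ and $g$. The induction on $g$ uses the classification of boundary divisors of the space of admissible bielliptic covers, and the theorem of Faber and Pandharipande [FP1] that hyperelliptic loci are tautological. Lian's extension to covers of higher degree [L] is also inductive.

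Arena, Canning, Clader, Haburcak, Li, Mok and Tamborini [A+] control the boundary terms with a holomorphic form of *top degree* on $\overline{\mathcal M}_{1,g+m-1}$; see also [FT]. For $n=0$, this proves the result, even on the interior, when $g+m=12$ or $g+m\geq16$ is even. No argument on the interior can give all of Theorem 1, because the bielliptic class vanishes on $\mathcal M_{13}$ [GGI]. The simplest complete proof that I know from the literature is therefore the base case from [A+] followed by van Zelm's inductions.

### What is new

The new contribution is a proof of Theorem 1 with no base case and no induction. It does not use [P], [Ge], [FP1], the classification of boundary divisors, or mixed Hodge theory. It is no harder for general $(g,m)$ than for $g+m=12$.

As in [GP, vZ, A+], we glue two curves of genus one. The change is to treat them asymmetrically: one is *general*, and the other is an *arbitrary stable curve*.

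* Because one curve is general, it is easy to decide when the glued curve is bielliptic.
* Because the other is arbitrary, we can use a holomorphic form that is not of top degree. The classical 11-form then works for every $g+m\ge12$.

The use of holomorphic forms in this problem comes from [A+]. The underlying principle, that the action of a correspondence on holomorphic forms is determined by its general fibre, is due to Mumford [M] and Bloch–Srinivas [BS]. We check the instance we need directly.

## 2. Standard facts

We use three general facts, none of which concerns bielliptic curves.

**(A) Künneth decomposition** [GP, Appendix A]. The pullback of a tautological class under the gluing map of any stable graph is a sum of exterior products of tautological classes. We need only that the factors have even degree.

**(B) Pullback of cycles** [Fu, §7.1 and §§8.1–8.2; see [V] for stacks]. Let $f:P\to Q$ be a morphism of smooth Deligne–Mumford stacks. Let $Z$ be an effective cycle of pure codimension $k$ on $Q$, with support $|Z|$. Then $f^*[Z]$ is represented by a cycle of codimension $k$ supported on $f^{-1}|Z|$. Every irreducible component of $f^{-1}|Z|$ of codimension $k$ has positive coefficient in this cycle.

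**(C) The 11-form** (see [FP2, §2.3]). For $k\ge11$, there is a nonzero closed holomorphic 11-form $\omega$ on $\overline{\mathcal M}_{1,k}$.

We recall the construction. The space $\mathcal M_{1,11}$ is open in $(\mathbb H\times\mathbb C^{10})/(\mathrm{SL}_2(\mathbb Z)\ltimes\mathbb Z^{20})$. If $f$ is the cusp form of weight 12, then
$$f(t)\,dt\wedge dz_1\wedge\dots\wedge dz_{10}$$
is invariant. It is square integrable on the quotient, because $f$ decays exponentially at the cusp. A square integrable holomorphic form of top degree extends across divisors, so it extends to $\overline{\mathcal M}_{1,11}$. Let $\omega$ be its pullback under a forgetful map $\overline{\mathcal M}_{1,k}\to\overline{\mathcal M}_{1,11}$.

## 3. Gluing to a general curve

Assume $g+m\ge 12$, and set
$$k=g+m-1\ge 11,\qquad X=\overline{\mathcal M}_{1,k},\qquad B=\overline{\mathcal B}_{g,0,2m}.$$
Thus $\dim X=k$. A marked bielliptic cover is determined, up to finitely many choices, by a genus one curve with $2g-2$ branch points and $m$ further points. So $\overline{\mathcal B}_{g,n,2m}$ has pure dimension $2g-2+m$ for every $n$, and $B$ has codimension $k$.

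Define the gluing map
$$\xi:X\times X\longrightarrow\overline{\mathcal M}_{g,2m}$$
as follows. Given $(D;p_1,\dots,p_k)$ and $(E;q_1,\dots,q_k)$, glue $p_i$ to $q_i$ for $i<g$. Use $(p_i,q_i)$ for $i\ge g$ as the $m$ pairs of markings.

The points of $B$ are the stable models of the sources of admissible double covers $S\to T$ with $p_a(T)=1$ [GP, §1]. This description, which is the definition used in [vZ], has two immediate consequences.

**(i)** *Every $C\in B$ has an involution $\tau$ that exchanges the paired markings, is not the identity on any component, and satisfies $p_a(C/\tau)=1$.*

Indeed, the covering involution descends from $S$ to $C$, and $H^1(\mathcal O_C)^\tau=H^1(\mathcal O_S)^\tau=H^1(\mathcal O_T)$.

**(ii)** *For $E\in\mathcal M_{1,k}$, the curve $\xi(E,E)$ lies in $B$.*

To see this, let $T$ be $E$ with a line attached at each of $q_1,\dots,q_{g-1}$. Cover $E$ by two copies of itself. Cover each line by a line, branched at two points away from the node. The stable model of the source is $\xi(E,E)$.

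Let $U\subset\mathcal M_{1,k}$ be the dense open set on which there is no linear equivalence $q_a+q_b\sim q_c+q_d$ with $a,b,c,d$ distinct. Then:

**(iii)** *For $E\in U$, no nontrivial involution of the curve $E$ preserves the set $\{q_1,\dots,q_k\}$.*

Such an involution would be $x\mapsto t-x$ or $x\mapsto x+t$, and would have at most four fixed points. It would therefore exchange at least two pairs of the $q_i$. In either case, these four points would satisfy a forbidden equivalence.

**Lemma.** *Let $D\in X$ and $E\in U$. Then $\xi(D,E)\in B$ if and only if $D\cong E$ as pointed curves.*

*Proof.* One direction is (ii). For the other, suppose that $C=\xi(D,E)$ lies in $B$, and take $\tau$ as in (i). It permutes the special points of $C$, meaning the nodes and markings. Those on $E$ are $q_1,\dots,q_k$, so $\tau(E)\neq E$ by (iii). Hence $\tau(E)$ is a smooth genus one component of $D$ that contains exactly $k$ special points of $C$.

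Since $p_a(D)=1$, the curve $D$ consists of $\tau(E)$ and $r\ge0$ rational trees, each attached at one point. By stability, each tree carries at least two of the $p_i$. So $\tau(E)$ contains at most $r+(k-2r)$ special points. This forces $r=0$, and so $\tau(E)=D$.

The map $E\to C/\tau$ is now a birational morphism of integral curves of arithmetic genus one. It is therefore an isomorphism. If $x\in D\cap E$, then $x$ and $\tau(x)$ both lie on $E$ and have the same image, so $\tau(x)=x$. Thus $\tau:E\to D$ sends $q_i$ to $p_i$ for $i<g$. It does so for $i\ge g$ by (i). ∎

## 4. Proof of Theorem 1

Take $\omega$ as in (C). Embed the coarse space of $X$ in a projective space, and let $h$ be the pullback to $X$ of the Fubini–Study form. Put
$$\theta=\overline\omega\wedge h^{k-11}.$$
This is a closed form of type $(k-11,k)$. On the dense open set where $h$ is a Kähler form, $\sqrt{-1}\,\omega\wedge\theta$ is a positive constant times $|\omega|_h^2\,h^k$. Hence
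$$\int_X\omega\wedge\theta\neq0. \tag{1}$$

For $\gamma\in H^{2k}(\overline{\mathcal M}_{g,2m})$, define
$$I(\gamma)=\int_{X\times X}\xi^*\gamma\wedge\Omega,\qquad\text{where}\quad\Omega=\mathrm{pr}_1^*\omega\wedge \mathrm{pr}_2^*\theta .$$

**Step 1: $I(\gamma)=0$ if $\gamma$ is tautological.** By (A), $\xi^*\gamma$ is a sum of terms $a\otimes b$ with $\deg a$ even. Since $\omega$ has odd degree, $\int_Xa\wedge\omega=0$ for each term.

**Step 2: $I([Z])\neq0$ if $Z$ is an effective cycle with support $B$.** By the Lemma, $\xi^{-1}(B)$ coincides with the diagonal $\Delta$ on the open set $X\times U$. The diagonal has codimension $k$, so (B) gives
$$\xi^*[Z]=c\,[\Delta]+\sum_j c_j[W_j],\qquad c>0,$$
where the $W_j$ are subvarieties of $X\times(X\setminus U)$.

On the smooth locus of $W_j$, the holomorphic map $\mathrm{pr}_2$ has rank less than $k$. Since $\theta$ has antiholomorphic degree $k$, its pullback to $W_j$ is identically zero. Only the diagonal contributes, and (1) gives
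$$I([Z])=c\int_X\omega\wedge\theta\ne0 .$$

**Conclusion.** Let $\pi$ forget the first $n$ markings. Since $n\le2g-2$, it maps $\overline{\mathcal B}_{g,n,2m}$ onto $B$. These loci have the same pure dimension, so $\pi_*[\overline{\mathcal B}_{g,n,2m}]$ is the class of an effective cycle with support $B$. By Steps 1 and 2, it is nontautological. Since $\pi_*$ preserves tautological classes, $[\overline{\mathcal B}_{g,n,2m}]$ is nontautological. ∎

## 5. Proof of Theorem 2

Now $k=11$ and $\theta=\overline\omega$. Suppose that $[\mathcal B_{g,0,2m}]$ is tautological. Then $[B]$ is the sum of a tautological class and a class $\gamma$ that restricts to zero on $\mathcal M_{g,2m}$. Steps 1 and 2 give $I(\gamma)\ne0$.

We show that $I(\gamma)=0$ by smoothing the nodes. This is a topological version of the normal bundle argument in [vZ, A+], and it needs no case analysis of boundary divisors.

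Choose a dense Zariski open set $V\subset\mathcal M_{1,11}$ on which the tangent line bundles $T_i$ at the markings are trivial. For $x\in V\times V$, the curve $\xi(x)$ has exactly $g-1$ nodes. Near it, the boundary has equation $t_1\cdots t_{g-1}=0$, where $t_i$ is a smoothing parameter of the $i$-th node. The normal bundle of $\xi$ is $\bigoplus_{i<g}T_i\boxtimes T_i$, with $dt_i$ a coordinate on the $i$-th summand.

Each summand is trivial over $V\times V$. So there is a smooth vector field $v$ along $\xi|_{V\times V}$ with $dt_i(v)\neq0$ everywhere, for all $i$. Fix a Riemannian metric on the orbifold $\overline{\mathcal M}_{g,2m}$. Then, locally uniformly in $x$,
$$t_i\big(\exp(s\,v(x))\big)=s\,dt_i(v(x))+O(s^2).$$
Hence there is a continuous function $\varepsilon>0$ on $V\times V$ such that the curve $\exp(s\,v(x))$ is smooth for $0<s\le\varepsilon(x)$. Thus $\xi|_{V\times V}$ is homotopic to a map into $\mathcal M_{g,2m}$, and $\xi^*\gamma$ vanishes on $V\times V$.

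It follows that $\xi^*\gamma$ is Poincaré dual to a homology class on the closed algebraic set
$$Y=(X\times X)\setminus(V\times V).$$
Stratify $Y$ by smooth irreducible subvarieties, and represent this class by a cycle in a compatible semialgebraic triangulation. On each stratum, one of the two projections to $X$ has rank less than 11. So $\Omega=\mathrm{pr}_1^*\omega\wedge\mathrm{pr}_2^*\overline\omega$ restricts to zero on every stratum. Its integral over the cycle, which is $I(\gamma)$, is therefore zero. This contradiction proves the theorem. ∎
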